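\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4}
\newcommand{\bm}[1]{\mbox{\boldmath $#1$}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Energy and Stability of a Fully Polarized Fermi Gas near $p$-wave Zero-Crossing beyond Mean-Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a fully polarized Fermi gas whose $p$-wave scattering volume is tuned through zero. For a two-channel many-body Hamiltonian with a van der Waals tail, strictly below the threshold for binding clusters, we prove upper and lower bounds on the ground-state energy density that agree through order $k_F^{10}$. The leading interaction energy at zero-crossing turns out to be $(8\pi^4/21)C_6\rho^3$, with $\rho$ the density. It is repulsive and independent of the short-range physics, and it is of lower order in $k_F$ than the attractive term previously taken to control the stability. We also fix the coefficient of that term and exhibit interactions for which it is attractive while the gas is stable at every particle number. Estimates for $^{40}$K suggest a small net repulsion in standard traps.
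\end{abstract}
\maketitle

\section{Introduction}
Identical fermions do not scatter in the $s$-wave, and their low-energy interaction is normally set by the $p$-wave scattering volume, $v$. This quantity can be tuned with Feshbach resonances in $^{40}$K \cite{regal03,ticknor04} and $^6$Li \cite{zhang04}. Next to a resonance lies a zero-crossing where $v=0$, and in Bose gases the analogous point has been used to expose weak residual forces \cite{fattori08}. Zinner \cite{zinner09} asked what remains in a polarized Fermi gas. Expanding a two-channel T-matrix and using the mean-field method of \cite{roth01}, he found an attractive energy density proportional to $k_F^{10}$ and predicted collapse above a critical particle number.

The equation of state has since been developed much further for short-range forces. Diagrammatic calculations give the terms of order $k_F^8$, $k_F^{10}$ and $k_F^{11}$ \cite{kaiser12,ding19}, and three-body scattering enters at order $k_F^{13}$ \cite{wang21}. For non-negative potentials, Lauritsen and Seiringer proved an upper bound through order $k_F^{10}$ \cite{ls24a} and a lower bound through order $k_F^8$ \cite{ls24b}. Such potentials always have $v>0$, so these theorems do not reach zero-crossing. None of the expansions contains a contribution specific to the van der Waals tail, although the tail is known to produce a non-analytic term in the two-body phase shifts \cite{levy63,gao98,zhang10}. First-order energies for more slowly decaying power laws are given in \cite{ledoussal24}.

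In this work we determine the ground-state energy through order $k_F^{10}$ for interactions that may be strong and attractive, and that include both a closed channel and the tail. No pseudopotential or mean-field approximation is made. The tail gives a universal term of order $k_F^9$, which dominates at zero-crossing and reverses the sign of the interaction energy at low density. Our one substantial assumption is that no cluster of atoms is bound.

The paper is organized as follows. Sec.~\ref{sec-pwave} defines the model and its scattering parameters. In Sec.~\ref{sec-E} we state and prove the expansion of the energy density. Sec.~\ref{sec-crit} deals with the trapped gas and the critical particle number, Sec.~\ref{sec-exp} gives estimates for $^{40}$K, and Sec.~\ref{sec-conc} concludes.

\section{$p$-Wave Interaction}\label{sec-pwave}
We give each atom two internal states. The gas occupies state 1, and state 2 lies higher by $\epsilon>0$. The pair states $|11\rangle$ and $|22\rangle$ are the open and closed channels, and the magnetic field tunes $2\epsilon=\Delta\mu B+\text{const}$. We set $\hbar^2/2m=1$ and measure lengths in units of the range of the forces. In a periodic box of side $L$,
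\begin{align}
H=T+\sum_{i<j}V(r_{ij}),
\end{align}
where $T$ is the kinetic plus internal energy. The potential is a bounded, real, symmetric matrix on the pair states. It commutes with exchange, couples $|11\rangle$ only to $|22\rangle$, and satisfies
\begin{align}\label{tail}
V(r)=-C_6/r^6+O(r^{-8}).
\end{align}
The van der Waals length is $\beta=(mC_6/\hbar^2)^{1/4}$, so that $C_6=2\beta^4$ in our units. Single-channel potentials are included as the case of zero coupling.

Let $W$ count the pairs with $r_{ij}\leq1$. We assume that there is an $\eta\in(0,1)$ such that
\begin{align}\label{stab}
H\geq\eta\,(T+W)
\end{align}
for all particle numbers and all large $L$. This says that no cluster is bound, with some margin. A condition of this kind is unavoidable, since otherwise the low-density ground state consists of clusters and is not an atomic gas. Examples with $v=0$ are given in Sec.~\ref{sec-crit}.

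The zero-energy $p$-wave states are $\bm r f(r)$, where $f=f_o|11\rangle+f_c|22\rangle$ solves
\begin{align}\label{zero}
2f''+8f'/r=(V+D)f.
\end{align}
Here $D$ is the internal energy of the pair. For two atoms, Eq.~\eqref{stab} gives $-2\nabla^2+D+V\geq\eta(-2\nabla^2+D)$, so there is a unique regular solution with $f\to|11\rangle$ at infinity. Integrating Eq.~\eqref{zero} at large $r$ yields
\begin{align}\label{asym}
f_o=1-\frac{3v}{r^3}-\frac{\beta^4}{4r^4}+O(r^{-6}),
\end{align}
which defines $v$ and may be differentiated twice. The function $f_c$ and its first two derivatives are $O(r^{-8})$. Our second parameter is
\begin{align}\label{wdef}
w=-\frac19\int_0^\infty\!dr\left[r^4(|f|^2-1)+6vr+\frac{\beta^4}{2}\right].
\end{align}
For a finite-range potential this is the Bethe integral \cite{hammer10}, and $\tan\delta_p=-vq^3-wq^5+\dots$ at relative momentum $q$.

It is convenient to introduce $U=f\cdot(V+D)f+2|f'|^2$, which also has the form \eqref{tail}. By Eq.~\eqref{zero}, $r^4U=(r^4(|f|^2)')'$. Integration by parts with Eq.~\eqref{asym} then gives
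\begin{align}\label{moments}
\int d^3r\,r^2U&=72\pi v,\nonumber\\
\int d^3r\,r^4(U+C_6/r^6)&=-360\pi w.
\end{align}
The first integral is stationary in $f$, so $\partial v/\partial(2\epsilon)=\frac1{18}\int r^4f_c^2\,dr$. In ordinary units, the closed-channel part of Eq.~\eqref{wdef} is therefore $w_c=-(\hbar^2/m\Delta\mu)\,\partial v/\partial B$. For the resonance form $v=a_{bg}^3[1-\Delta B/(B-B_0)]$, its value at zero-crossing is
\begin{align}\label{wc}
w_c=\tfrac12a_{bg}^4r_{e0}<0,\qquad r_{e0}=\frac{-2\hbar^2}{m\Delta\mu\Delta B\,a_{bg}}.
\end{align}
This is the coupling identified in \cite{zinner09}.

\section{Energy Density}\label{sec-E}
Let $N$ be the number of plane waves with $|\bm p|\leq k_F$, and let $E$ be the lowest $N$-particle eigenvalue of $H$. Define
\begin{align}\label{main}
\mathcal E=\frac{\hbar^2}{2m}\left[\frac{k_F^5}{10\pi^2}+\frac{vk_F^8}{5\pi^3}+\frac{2\beta^4k_F^9}{567\pi^2}+\frac{3wk_F^{10}}{35\pi^3}\right].
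\end{align}
Our main result is that, under the assumptions of Sec.~\ref{sec-pwave} and for all sufficiently small $k_F$,
\begin{align}\label{error}
\limsup_{L\to\infty}\left|E/L^3-\mathcal E\right|\leq Ck_F^{21/2}|\ln k_F|^C.
\end{align}
The constant depends only on $\eta$, $\epsilon$ and the bounds on $V$ and $f$. The result holds for either sign of $v$ and for $v=0$.

With $\rho=k_F^3/6\pi^2$, the third term of Eq.~\eqref{main} is
\begin{align}\label{vdw}
\mathcal E_{vdW}=\frac{8\pi^4}{21}C_6\rho^3.
\end{align}
Its sign can be understood as follows. At $v=0$, repulsion and attraction cancel for a pair probability that grows as $r^2$ at large distances. In the gas this growth stops at $r\sim1/k_F$, so part of the attraction is lost. The $v$ and $w$ terms agree with the short-range results of \cite{ding19,ls24a}. With $w=w_c$, the last term is ten times the one that enters the equilibrium equation of \cite{zinner09}.

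For the proof we use a Jastrow factor \cite{jastrow55} to generate a unitary transformation, as in \cite{falconi21,ls24b}. We truncate the transformed Hamiltonian at the two-body level, as is common for flow equations and correlation operators \cite{wegner94,feldmeier98}. The truncation error is then bounded through the Hellmann-Feynman theorem.

Below, $k=k_F$, and $X\lesssim Y$ means $X\leq C|\ln k|^CY$ for small $k$ and for $L$ large enough at that $k$. Functions of $r=|\bm x-\bm y|$ are periodized. This changes $V$, and the function $g$ defined below, by $O(L^{-6})$ uniformly. The change obeys all the bounds we use and disappears in the limit taken in Sec.~\ref{sec-sea}.

\subsection{Basic Estimates}
Let $a_x$ be the atomic field, with the internal index suppressed. Put $\Lambda=k\max(3,\sqrt{2/\eta})$ and write $a=b+c+d$. The field $b$ contains state 2 and the modes of state 1 with $|\bm p|>\Lambda$. The field $c$ contains state 1 with a smooth weight that equals one for $|\bm p|\leq2k$ and vanishes for $|\bm p|\geq\Lambda$.

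Thus $c$ anticommutes with $b$ and $b^\dagger$, and $\|\nabla^jc\|,\|\nabla^jd\|\lesssim k^{3/2+j}$. The kernels $\kappa(x-y)=\{a_x,c_y^\dagger\}$ and $\{c_x,c_y^\dagger\}$ have $j$th derivatives $\lesssim k^j\sigma(r)$, where $\sigma(r)=k^3(1+kr)^{-4}$.

We split the pair field as $\psi=a_ya_x=\psi_b+\psi_c+\psi_m$, with $\psi_b=b_yb_x$ and $\psi_c=c_yc_x$. Since $c_x^2=0$,
\begin{align}\label{psic}
\psi_c=(\bm y-\bm x)\cdot\!\int_0^1\!dt\,\nabla c_{x+t(y-x)}c_x,\quad\|\psi_c\|\lesssim k^4r.
\end{align}
For pair operators we write $(X,Y)=\frac12\int dx\,dy\,X^\dagger Y$, so that $H=T+(\psi,V\psi)$.

Let $E_{FS}$ be the kinetic energy of the Fermi sea. Then $T_*=T-E_{FS}$ is the sum of $|e_p-k^2|$ over all particles outside and holes inside the sea, where $e_p$ is the one-atom energy. Let $W_b$ be $W$ with $a$ replaced by $b$. For a normalized state $\Psi$ we define
\begin{align}
\K=L^{-3}\langle T_*+W_b\rangle.
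\end{align}
All Hamiltonians below conserve momentum. We may therefore take $\Psi$ to have definite momentum, which makes the following norms translation invariant:
\begin{align}\label{bd}
\|b_x\Psi\|+\|d_x\Psi\|&\lesssim\K^{1/2}/k,\nonumber\\
\|\psi_m\Psi\|&\lesssim k^{3/2}(1+r)\K^{1/2}.
\end{align}
The first line holds because $e_p\geq4k^2$ for these modes. For the second, the open-channel part of $\psi_m$ is a sum of terms $l_y(h_x-h_y)+(l_y-l_x)h_y$, with $l\in\{c,d\}$, $h\in\{b,d\}$ and $\|\nabla h\Psi\|\lesssim\K^{1/2}$. The terms containing state 2 are controlled by the gap $\epsilon$.

We now apply Eq.~\eqref{stab} to the Fock space of the $b$ modes, where $k^2\leq\eta e_p/2$. This gives
\begin{align}\label{stabb}
T_*+(\psi_b,V\psi_b)\geq\tfrac\eta2(T_*+W_b).
\end{align}
Three further estimates are needed.

\emph{(i) Close pairs.} If $u(r)\geq0$ is non-increasing and $u(0)\lesssim\int u\,d^3r$, then
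\begin{align}\label{pairs}
\int d^3r\,u\,\|\psi_b\Psi\|^j\lesssim\K^{j/2}\int d^3r\,u,\qquad j=1,2.
\end{align}
To see this, consider $n\geq2$ fermions in a cube of side $\ell\geq1$. Filling the Neumann levels shows that their energy is at least a constant times $(n-1)^{5/3}/\ell^2$ \cite{dyson67}. For $n\leq C\ell^3$, this exceeds a constant times $n^2/\ell^3$. For $n>C\ell^3$, subdivision into cells of diameter one shows that the number of pairs with $r\leq1$ exceeds a constant times $n^2/\ell^3$. Averaging over translations of a tiling, we obtain
\begin{align}\label{count}
\ell^{-3}\,\#\{\text{pairs with }r\leq\ell\}\leq C(T+W).
\end{align}
Restricting to the $b$ modes and superposing step functions gives Eq.~\eqref{pairs} for $j=2$. The Cauchy-Schwarz inequality gives $j=1$.

\emph{(ii) Smearing.} Suppose that an operator function satisfies $\|\partial^\alpha Y(z)\|\leq\Gamma k^{|\alpha|}$ for $\alpha\in\{0,1\}^3$. Then
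\begin{align}\label{smear}
\Big\|\int dz\,u(z)a_z^\dagger Y(z)\Big\|\lesssim\Gamma\sum_Q\|u\|_{L^2(Q)},
\end{align}
where the cubes $Q$ have side of order $1/k$ and tile the box. The same holds with $b^\dagger$. Indeed, on each cube we apply the fundamental theorem of calculus in all three directions. This writes $Y(z)$ as a superposition of $z$-independent operators times indicator functions $\chi(z)$, with total norm $\lesssim\Gamma$. We then use $\|\int\chi u\,a^\dagger\|\leq\|u\|_{L^2(Q)}$.

\emph{(iii) Distance from the Fermi sea.} For a product $c^\dagger c^\dagger cc$ at arbitrary points, with $j$ gradients in total,
\begin{align}\label{rigid}
|\langle\cdot\rangle_\Psi-\langle\cdot\rangle_{FS}|\lesssim k^j\left(k^{7/2}\K^{1/2}+k^{11}\right).
\end{align}
Each gradient supplies a factor $k$, so take $j=0$. After normal ordering with respect to the sea, the difference consists of quartic terms, and of quadratic terms multiplied by a contraction $\lesssim k^3$. Split each field into dyadic shells $||\bm p|-k|\sim\delta k$, and combine all $\delta\leq k^5$ into one innermost shell. A field supported on shells up to $\delta$ has norm $\lesssim k^{3/2}\delta^{1/2}$. A particle or hole annihilator $\gamma$ in any other shell than the innermost obeys $\|\gamma\Psi\|\lesssim(\K/\delta k^2)^{1/2}$.

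In each product we let the field in the outermost shell act on $\Psi$, to the right if it is an annihilator and to the left otherwise. One of the other fields supplies a factor $\delta^{1/2}$, so each of the $O(|\ln k|)$ shells contributes $\lesssim k^{7/2}\K^{1/2}$. Products lying entirely in the innermost shell are $\lesssim k^{11}$.

\subsection{Removal of Short-Range Correlations}
Multiply $f-|11\rangle$ by a smooth cutoff that equals one for $r\leq1/k$ and vanishes for $r\geq2/k$. From the open component remove the momenta $|\bm p|\leq2\Lambda$, using a smooth radial filter that leaves $|\bm p|\geq3\Lambda$ untouched. Call the result $g$, and write $|11\rangle+g=f+\zeta$. The function being filtered has $L^1$ norm $O(|\ln k|)$. Hence, for $j\leq2$ and any $n$,
\begin{align}\label{gbounds}
|\nabla^jg|&\lesssim(1+r)^{-3-j}(1+kr)^{-n},\nonumber\\
|\nabla^j\zeta|&\lesssim k^{3+j}(1+kr)^{-3-j}.
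\end{align}
The functions $Dg$ and $D\zeta$ obey the bounds with $j=2$. We define
\begin{align}
F=g\psi_c,\qquad\tilde F=[(D-2\nabla^2)g]\psi_c-4g'\partial_r\psi_c,
\end{align}
where $\partial_r$ is taken at fixed center of mass. By Eq.~\eqref{psic}, both are averages of bilinears $\nabla c\,c$, with coefficients bounded by
\begin{align}
u_0=\frac{(1+kr)^{-8}}{(1+r)^2},\qquad u_1=\frac{(1+kr)^{-8}}{(1+r)^4},
\end{align}
respectively. Thus $\|F\|\lesssim k^4u_0$ and $\|\tilde F\|\lesssim k^4u_1$, while $\int u_0\lesssim1/k$ and $\int u_1\lesssim1$.

Because of the filter, $F$ and $\tilde F$ contain only $b$ modes as functions of $x$ and of $y$. The operators
\begin{align}
A=(\psi,F)=(\psi_b,F),\quad\tilde A=[T,A]=(\psi_b,\tilde F)
\end{align}
therefore commute with each other and with $F$ and $\tilde F$. Put $G=A-A^\dagger$ and $\psi_s=\psi+sF$. For $0\leq s\leq1$ we introduce
\begin{align}
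H_s=T+(\psi_s,V\psi_s)+\left[s\tilde A+\tfrac{s^2}{2}(F,\tilde F)+\text{h.c.}\right],
\end{align}
which is a truncation of $e^{-sG}He^{sG}$. Its ground-state energy is $E(s)$, and $E(0)=E$.

We first bound $\K$. Since $|V|\lesssim(1+r)^{-6}$, Eqs.~\eqref{psic}--\eqref{pairs} and the bounds on $F$ and $\tilde F$ show that every state satisfies
\begin{align}
\tfrac\eta2\K-L^{-3}\langle H_s-E_{FS}\rangle\lesssim k^{3/2}\K+k^4\K^{1/2}+k^8.
\end{align}
The Fermi sea is annihilated by $b$ and $d$, and it gives $L^{-3}\langle H_s-E_{FS}\rangle\lesssim k^8$. A ground state of $H_s$ thus obeys
\begin{align}\label{apriori}
\K\lesssim k^8,\qquad\|b_x\Psi\|+\|d_x\Psi\|\lesssim k^3,
\end{align}
uniformly in $s$.

At fixed $N$ and $L$, the operators $G$, $[T,G]$ and $\partial_sH_s$ are bounded. Hence $E(s)$ is Lipschitz, and $E'(s)=\langle\partial_sH_s\rangle$ for almost every $s$. Also $\langle[H_s,G]\rangle=0$ in an eigenstate. Direct evaluation gives
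\begin{align}
[H_s,G]-\partial_sH_s&=R_1+R_2+R_3+\text{h.c.},\\
R_1&=(\psi_s,V\{[\psi_s,G]-F\}),\nonumber\\
R_2&=s\{[\tilde A^\dagger,A]-(\tilde F,F)\},\nonumber\\
R_3&=\tfrac{s^2}{2}\{([F,G],\tilde F)+(F,[\tilde F,G])\}.\nonumber
\end{align}
We estimate the three terms in reverse order.

The commutator of a bilinear $\nabla c\,c$ with the adjoint of another consists of terms with one anticommutator and two fields. Its norm, integrated over translations of one bilinear, is $\lesssim k^5$. Since $[F,G]=-[F,A^\dagger]$, Eq.~\eqref{pairs} yields
\begin{align}\label{FG}
\|[F,G]\Psi\|\lesssim k^5u_0\int d^3r'\,u_0\|\psi_b\Psi\|\lesssim k^8u_0.
\end{align}
Likewise $\|[\tilde F,G]\Psi\|\lesssim k^8u_1$. Therefore $|\langle R_3\rangle|\lesssim k^{12}L^3$.

In $[\tilde A^\dagger,A]$, the double contraction of the $b$ fields equals $(\tilde F,F)$. The single contraction is
\begin{align}
-\int dx\,dy\,dz\,\tilde F^\dagger(x,y)\,b_z^\dagger b_y\,F(x,z),
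\end{align}
whose expectation per volume is $\lesssim k^8\|b\Psi\|^2\int u_0\int u_1\lesssim k^{13}$. The remaining term has the form $\psi_b^\dagger[\tilde F^\dagger,F]\psi_b$. By Eq.~\eqref{pairs} it is $\lesssim k^5\K\int u_0\int u_1\lesssim k^{12}$. Thus $|\langle R_2\rangle|\lesssim k^{12}L^3$.

For $R_1$ we introduce
\begin{align}
I_x=\int dz\,g(x-z)\,a_z^\dagger(c_z-c_x).
\end{align}
Writing $c_z-c_x$ as an integral of $(\bm z-\bm x)\cdot\nabla c$, and applying Eq.~\eqref{smear} with $|u|=r|g|$, we find $\|I_x\|\lesssim k^{5/2}$. Now $[a_x,A]=I_xc_x$, so
\begin{align}\label{psiA}
[\psi,A]-F=I_yc_ya_x-I_xc_xa_y.
\end{align}
Insert $a=c+(b+d)$. The part with $c$ is $\lesssim\|I\|\|\psi_c\|\lesssim k^{13/2}r$. The rest, acting on $\Psi$, is $\lesssim k^7$ by Eq.~\eqref{apriori}.

Next we write $A^\dagger=\frac12\int dz\,c_z^\dagger I_z^\dagger b_z$. The commutator $[a_x,I_z^\dagger]$ is an annihilation operator with wave function $g(z-z')[\kappa(x-z')-\kappa(x-z)]$ in the variable $z'$. Its norm is $\lesssim k\sigma(x-z)$. It follows that $[a_x,A^\dagger]=\int dz\,Y_{xz}b_z$, where
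\begin{align}
&Y_{xz}=\tfrac12\kappa(x-z)I_z^\dagger-\tfrac12c_z^\dagger[a_x,I_z^\dagger],\\
&\|Y_{xz}\|\lesssim k^{5/2}\sigma(x-z),\quad\|[a_y,Y_{xz}]\|\lesssim k^4\sigma(x-z).\nonumber
\end{align}
Consequently
\begin{align}\label{psiAd}
[\psi,A^\dagger]=\int\!dz\left(Y_{xz}a_yb_z+Y_{yz}b_za_x+[a_y,Y_{xz}]b_z\right).
\end{align}
Acting on $\Psi$, the last term is $\lesssim k^7$, and so are the first two with $a$ replaced by $c+d$. With $a$ replaced by $b$, the squared norm of the first term is $\lesssim k^5\int dz\,\sigma(x-z)\|b_yb_z\Psi\|^2$. The convolution of $(1+r)^{-6}$ with $\sigma$ is $\lesssim\sigma$. Integrating with the weight $(1+r)^{-6}$ therefore gives $\lesssim k^5\K$ by Eq.~\eqref{pairs}. The second term is treated in the same way.

Collecting Eqs.~\eqref{FG}, \eqref{psiA} and \eqref{psiAd}, we have
\begin{align}
\int\frac{d^3r}{(1+r)^6}\|\{[\psi_s,G]-F\}\Psi\|^2\lesssim k^{13}.
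\end{align}
The corresponding integral of $\|\psi_s\Psi\|^2$ is $\lesssim k^8$. Hence $|\langle R_1\rangle|\lesssim k^{21/2}L^3$, and integration over $s$ gives
\begin{align}\label{flow}
|E-E(1)|\lesssim k^{21/2}L^3.
\end{align}

\subsection{The Transformed Hamiltonian}
With $\Phi=(f+\zeta)\psi_c$ we can write
\begin{align}
H_1={}&T+Z+(\psi_b+\psi_m,V\{\psi_b+\psi_m\})\nonumber\\
&+\left[(\psi_m,V\Phi)+(\psi_b,S)+\text{h.c.}\right],
\end{align}
where $Z=(\Phi,V\Phi)+\frac12[(F,\tilde F)+\text{h.c.}]$ and $S=V\Phi+\tilde F$. Taking the Fermi sea as a trial state gives $E(1)\leq E_{FS}+\langle Z\rangle_{FS}$.

For the lower bound, Eq.~\eqref{zero} removes the large part of $S$ and leaves
\begin{align}
S={}&\frac{4f'}{r}(\psi_c-r\partial_r\psi_c)\nonumber\\
&+[(V+D-2\nabla^2)\zeta]\psi_c-4\zeta'\partial_r\psi_c.
\end{align}
Since $\psi_c$ is odd in $\bm r$, Taylor's formula expresses $\psi_c-r\partial_r\psi_c$ as cubic monomials in $\bm r$ times averages of bilinears with three gradients. We use this for $r\leq1/k$. Elsewhere, and in the $\zeta$ terms, we use $\|\psi_c\|\lesssim k^3$ and $\|\partial_r\psi_c\|\lesssim k^4$. By Eqs.~\eqref{asym} and \eqref{gbounds}, $S$ is then a finite sum of terms $k^6u(\bm r)Y(x,y)$ with
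\begin{align}
|u|\lesssim(1+r)^{-2}(1+kr)^{-2},\qquad\|\partial_y^\alpha Y\|\lesssim k^{|\alpha|}.
\end{align}
We split the integral in $(\psi_b,S)$ at $r=\ell=k^{-2/3}$. By Eq.~\eqref{pairs}, the inner part is $\lesssim k^6\ell\,\K^{1/2}$ per volume. In the outer part we apply Eq.~\eqref{smear} to the $y$ integral, with $\sum_Q\|u\|_{L^2(Q)}\lesssim\ell^{-1/2}$, and let $b_x$ act on $\Psi$. This gives $k^5\ell^{-1/2}\K^{1/2}$. Both contributions equal $k^{16/3}\K^{1/2}$.

By Eq.~\eqref{bd}, the term $(\psi_m,V\Phi)$ is $\lesssim k^{11/2}\K^{1/2}$ per volume. The other terms with $\psi_m$ are $\lesssim k^{3/2}\K$. Finally, $Z$ is an integral of products $c^\dagger c^\dagger cc$ with two gradients and an integrable weight $\lesssim r^2|V|+u_0u_1$, so Eq.~\eqref{rigid} applies to it. Using Eq.~\eqref{stabb}, we find for every state
\begin{align}
&\tfrac\eta2\K-L^{-3}\left(\langle H_1\rangle-E_{FS}-\langle Z\rangle_{FS}\right)\nonumber\\
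&\qquad\lesssim k^{3/2}\K+k^{16/3}\K^{1/2}+k^{13}.
\end{align}
Minimization over $\K$ now shows that
\begin{align}\label{endpoint}
|E(1)-E_{FS}-\langle Z\rangle_{FS}|\lesssim k^{32/3}L^3.
\end{align}

\subsection{Energy of the Fermi Sea}\label{sec-sea}
For $L\to\infty$, Wick's theorem gives $L^{-3}\langle Z\rangle_{FS}=(2\pi)^{-6}\int d^3p_1d^3p_2\,J(q)$. Both momenta lie in the Fermi sphere, and $\bm q=(\bm p_1-\bm p_2)/2$. With $\phi=\sin(\bm q\cdot\bm r)$, one integration by parts yields
\begin{align}
J=\int\!d^3r\,\phi^2\left[(f+\zeta)\cdot(V+D)(f+\zeta)+2|f'+\zeta'|^2\right].
\end{align}
By Eq.~\eqref{zero}, the part linear in $\zeta$ equals $8\int d^3r\,(\zeta\cdot f'/r)\phi(\phi-r\partial_r\phi)$. Both this and the quadratic part are $\lesssim k^5$ by Eq.~\eqref{gbounds}. We are left with $\int U\phi^2$.

Subtract $(\bm q\cdot\bm r)^2$ from $\phi^2$ and write $U=-C_6/r^6+(U+C_6/r^6)$. The pure tail gives
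\begin{align}
&-C_6\int\frac{d^3r}{r^6}\left[\phi^2-(\bm q\cdot\bm r)^2\right]\nonumber\\
&\quad=16\pi C_6q^3\int_0^\infty\!dx\,\frac{\sin x-x+x^3/6}{x^5}=\frac{\pi^2}{3}C_6q^3.
\end{align}
In the remainder, which decays as $r^{-8}$, we may replace $\phi^2-(\bm q\cdot\bm r)^2$ by $-(\bm q\cdot\bm r)^4/3$ with an error $O(q^5)$. The angular averages and Eq.~\eqref{moments} then give
\begin{align}\label{Jq}
J(q)=24\pi(vq^2+wq^4)+\frac{\pi^2}{3}C_6q^3,
\end{align}
up to an error $\lesssim k^5$. Integrating over the total momentum, we obtain
\begin{align}\label{kernel}
\frac{\langle Z\rangle_{FS}}{L^3}=\frac{1}{3\pi^4}\int_0^k\!dq\,q^2(2k^3-3k^2q+q^3)J(q).
\end{align}
Insertion of Eq.~\eqref{Jq} produces the three interaction terms of Eq.~\eqref{main}, with an error $\lesssim k^{11}$. Together with Eqs.~\eqref{flow} and \eqref{endpoint}, this proves Eq.~\eqref{error}.

\section{Critical Particle Number}\label{sec-crit}
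We first show that Eq.~\eqref{stab} is compatible with $v=0$ and $w<0$. Take, in all channels,
\begin{align}\label{example}
V=\lambda\left[\tau e^{-4r}-(1+r^2)^{-3}\right],\quad7\pi\leq\tau\leq9\pi,
\end{align}
with small $\lambda>0$. The function $V_1=2\pi e^{-4r}-(1+r^2)^{-3}$ has the Fourier transform $\frac{\pi^2}{4}[(1+p^2/16)^{-2}-(1+p)e^{-p}]$. This is non-negative, because $(1+p)(1+p^2/16)^2\leq e^p$ term by term.

Let $\ell_j$ be the distance from atom $j$ to its nearest neighbor. Positive definiteness bounds the $V_1$ energy among the atoms with $\ell_j\leq1$ from below by $-C$ per atom. The remaining atoms are separated by at least one, so their interaction with any atom $j$ is at most $C(1+\ell_j)^{-3}$ in magnitude. By the Neumann estimate preceding Eq.~\eqref{count}, the number of atoms with $\ell_j\leq\ell$ is at most $C\ell^2T$ for $\ell\geq1$. A sum over dyadic $\ell$ gives $\sum V_1\geq-CT$. Therefore
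\begin{align}
H\geq(1-C\lambda)T+5\pi e^{-4}\lambda W,
\end{align}
which is Eq.~\eqref{stab}. By Eq.~\eqref{count}, it survives any weak additional coupling that falls off at least as $r^{-6}$.

To first order in $\lambda$ we have $U=V$. Then Eq.~\eqref{moments} gives $v=\lambda(\tau-8\pi)/768$, and $w<0$ because $V+C_6/r^6>0$. For small $\lambda$ there is thus a zero-crossing near $\tau=8\pi$ with an attractive $k_F^{10}$ term. Yet Eq.~\eqref{stab} keeps the energy in any trap above that of an ideal gas of mass $m/\eta$, for every $N$. An attractive $k_F^{10}$ term therefore does not imply a critical particle number.

The rest of this section uses the local-density approximation and is not part of the rigorous result. In an isotropic trap with frequency $\omega$ and oscillator length $a_{ho}$, the central Fermi momentum of the ideal gas is $k_0=(48N)^{1/6}/a_{ho}$. Integrating Eq.~\eqref{main} over the ideal profile gives, with $E_F=\hbar^2k_0^2/2m$,
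\begin{align}\label{trap}
\frac{E}{NE_F}=\frac34+\frac{8192\,vk_0^3}{5775\pi^2}+\frac{(\beta k_0)^4}{144}+\frac{16384\,wk_0^5}{35035\pi^2}.
\end{align}
We can also repeat the breathing mode argument of \cite{zinner09}. An interaction energy $E_I$ that scales with the radius as $R^{-n}$ gives $\omega_B^2=\omega^2[4+n(n-2)E_I/2E_V]$, where $E_V=3NE_F/8$ is the trap energy. The van der Waals term has $n=6$, so at zero-crossing $\omega_B=2\omega[1+(\beta k_0)^4/36]$ to leading order. The mode initially stiffens as atoms are added.

The origin of the predicted collapse can be seen within the mean-field model of \cite{zinner09}, which has no tail. Its untruncated amplitude at zero-crossing corresponds to $J=24\pi q^2v(q)$, where
\begin{align}
v(q)=a_{bg}^3\frac{E_q}{E_q-\Delta\mu\Delta B},\qquad E_q=\frac{\hbar^2q^2}{m}.
\end{align}
From Eq.~\eqref{kernel}, the chemical potential satisfies
\begin{align}\label{compress}
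\frac{d\mu}{dk_F}=2k_F+\frac{96}{\pi k_F^2}\int_0^{k_F}\!dq\,q^5v(q).
\end{align}
The replacement $v(q)\to w_cq^2$ makes this vanish at $k_F|a_{bg}|=|\pi a_{bg}/3r_{e0}|^{1/5}$, which is small for a narrow resonance. However, $E_q$ then far exceeds $|\Delta\mu\Delta B|$, and the replacement is not allowed.

For $\Delta\mu\Delta B<0$ we have $a_{bg}^3<v(q)<0$. Equation~\eqref{compress} is then positive for all $k_F|a_{bg}|<(\pi/8)^{1/3}$, whatever the value of $r_{e0}$. The critical number is at least that of a gas with the background interaction alone \cite{roth01}, which is proportional to $(a_{ho}/a_{bg})^6$. In contrast, the truncated result tends to zero as $|r_{e0}|^{-6/5}$.

For $\Delta\mu\Delta B>0$, let $q_r$ be the pole of $v(q)$. The right side of Eq.~\eqref{compress} then exceeds $2k_F[1-\frac{24}{\pi}(k_Fa_{bg})^3|\ln(1-k_F^2/q_r^2)|]$. A dilute gas thus keeps a positive compressibility until it is exponentially close to the threshold for forming molecules.

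\section{Comparison to Experiments}\label{sec-exp}
Alkali atoms have deeply bound dimers and do not satisfy Eq.~\eqref{stab}. In this section we assume that their metastable gas follows the same expansion when losses are neglected. We have not proved this.

For the $^{40}$K resonance near 199 G \cite{ticknor04,idzi09}, the parameters quoted in \cite{zinner09} are $a_{bg}=-104.26a_0$ and $r_{e0}=-914.72a_0$, with $a_0$ the Bohr radius. They give $w_c=-5.4\cdot10^{10}a_0^5$. The value $C_6=3897$ a.u.\ \cite{derevianko99} gives $\beta=130a_0$.

To estimate the open-channel part of $w$ we use the pure tail. At $v=0$ this has $f_o=\Gamma(\frac14)(z/2)^{3/4}J_{-3/4}(z)$ with $z=\beta^2/2r^2$. Equation~\eqref{wdef} becomes a Weber-Schafheitlin integral with the value $-\Gamma(\frac14)^2\beta^5/90\pi=-1.7\cdot10^9a_0^5$, so $w\approx-5.6\cdot10^{10}a_0^5$.

According to Eq.~\eqref{trap}, the interaction energy at zero-crossing is then positive for $k_0<0.147\beta^4/|w|\approx14\,\mu\text{m}^{-1}$, that is, for
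\begin{align}
N<1.6\cdot10^5\left(\frac{a_{ho}}{1\,\mu\text{m}}\right)^6.
\end{align}
This range includes typical experiments, and in it $\beta k_0<0.1$. The effect is nevertheless very small, with the van der Waals energy below $10^{-6}E_F$ per atom. At the critical point of \cite{zinner09}, on the other hand, $\beta k_F\approx1.3$ and $\hbar^2k_F^2/m\approx5|\Delta\mu\Delta B|$. No low-density expansion applies there.

\section{Conclusions}\label{sec-conc}
We have obtained the ground-state energy of a fully polarized Fermi gas through order $k_F^{10}$ from a two-channel many-body Hamiltonian, with a rigorous bound on the remainder. At zero-crossing the leading interaction energy is the repulsive term of Eq.~\eqref{vdw}, which depends on the interaction only through $C_6$. The attraction due to the closed channel appears one order later. The point where the interaction energy vanishes is therefore displaced from zero-crossing to $v=-10\pi\beta^4k_F/567$, to leading order in $k_F$. We have also shown by example that the attractive term need not cause collapse at any particle number.

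The proof requires bounded potentials and the absence of bound clusters. It leaves out the magnetic dipole interaction, which must be included in any comparison with measurements on alkali atoms. The natural next step is to establish the expansion for the metastable gas in the presence of deeply bound dimers.

\end{document}
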